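# The Ebeling–Gusein-Zade index formulas via the small resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebeling and Gusein-Zade related the radial index of a 1-form on an essentially isolated determinantal singularity to three Poincaré–Hopf indices and to the Poincaré–Hopf–Nash index. We show, by one line of linear algebra and a dimension count, that the Nash index equals one of the other three. The Nash formulas then follow from the Poincaré–Hopf formula by Pascal's rule. The proof uses neither stratified Morse theory nor complex links. The same linear algebra also gives a short computation of the Euler characteristic of the complex link.

## 1. The theorem

### Setting

We use the setting of [EG]. Let $1\le t\le m\le n$; transposition shows that $m\le n$ is no restriction. Let $M^i=M^i_{m,n}$ be the set of complex $m\times n$ matrices of rank $<i$.

Let $F:(\mathbb C^N,0)\to(M_{m,n},0)$ be holomorphic and, away from $0$, transversal to the strata $M^i\setminus M^{i-1}$, $i\le t$. Put
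$$X_0=\{0\},\qquad X_i=F^{-1}(M^i),\qquad d_i=N-(m-i+1)(n-i+1)\qquad(1\le i\le t).$$
Then $\dim X_i=\max(d_i,0)$. The germ $X=X_t$, of dimension $d=d_t>0$, is an *essentially isolated determinantal singularity*.

A *singular point* of a 1-form is a zero of its restriction to a stratum. Let $\omega$ be a continuous complex 1-form with no singular points on $X\setminus\{0\}$. Put $\rho=|x|^2$, and choose a closed ball $B$ about $0$ so small that $d\rho$ has no singular points on $(X\cap B)\setminus\{0\}$ either.

Let $\widetilde F$ be a sufficiently small holomorphic perturbation of $F$, defined near $B$ and everywhere transversal to the above strata. Put $\widetilde X_i=\widetilde F^{-1}(M^i)\cap B$, so that $\widetilde X_0=\emptyset$. The space $\widetilde X=\widetilde X_t$ is an *essential smoothing* of $X$.

The variety $M^t$ has three standard resolutions:
$$Y_1=\{(A,W)\},\qquad Y_2=\{(A,V)\},\qquad Y_3=\{(A,W,V)\}.$$
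Here $W\subset\ker A$ has dimension $n-t+1$, and $V\supset\operatorname{im}A$ has dimension $t-1$. (In [EG], $V$ is replaced by its annihilator.) Forgetting $A$ makes $Y_k$ a vector bundle over a Grassmannian or a product of two Grassmannians. The fibre of $Y_k\to M^t$ over a matrix of rank $i-1$ has Euler characteristic $g_i^k$, where
$$g_i^1=\binom{n-i+1}{t-i},\qquad g_i^2=\binom{m-i+1}{t-i},\qquad g_i^3=g_i^1g_i^2 .$$
Let $Z_k=\widetilde X\times_{M^t}Y_k$, with projection $\Pi:Z_k\to\widetilde X\subset\mathbb C^N$. This is a compact manifold with boundary, and $\Pi$ is an isomorphism over the dense stratum $\widetilde X^\circ=\widetilde X\setminus\widetilde X_{t-1}$.

The indices of $\omega$ are the following.

* $\mathrm{PH}^k(X)$ is the sum of the indices of the zeros of a generic perturbation of $\Pi^*\omega$ on $Z_k$.
* The Nash transform of $\widetilde X$ consists of the pairs $(x,T)$, where $T$ is a limit at $x$ of tangent spaces to $\widetilde X^\circ$. The form $\omega$ gives a section $(x,T)\mapsto\omega(x)|_T$ of the dual tautological bundle. $\mathrm{PHN}(X)$ is the obstruction number to extending this section from the boundary without zeros.
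* $\operatorname{rad}(X)$ is the radial index of [EG′]. We recall its definition in §4.

The same definitions apply to each $X_i$. If $d_i\le0$, then $\operatorname{rad}(X_i)=1$ and $\mathrm{PHN}(X_i)$ is the number of points of $\widetilde X_i$.

### Statement

Write $\bar\chi=\chi-1$ and
$$a_0=0,\qquad a_i=(-1)^{\dim X_i}\operatorname{rad}(X_i)+\bar\chi(\widetilde X_i).$$

**Theorem 1** (Ebeling–Gusein-Zade). *For $k=1,2,3$,*
$$\mathrm{PH}^k(X)=(-1)^d\sum_{i=1}^t(a_i-a_{i-1})\,g_i^k. \tag{A}$$
*Moreover,*
$$\mathrm{PHN}(X)=\sum_{i=1}^t(-1)^{(m+n+1)(t-i)}\binom{m-i}{m-t}\Big(\operatorname{rad}(X_i)+(-1)^{\dim X_i}\bar\chi(\widetilde X_i)\Big), \tag{B}$$
$$\operatorname{rad}(X)=\sum_{i=1}^t(-1)^{(m+n)(t-i)}\binom{m-i}{m-t}\mathrm{PHN}(X_i)+(-1)^{d-1}\bar\chi(\widetilde X). \tag{C}$$
*For a generic linear form $\ell$ on $M_{m,n}$,*
$$\bar\chi\big(M^t\cap\ell^{-1}(1)\big)=(-1)^t\binom{m-1}{t-1}. \tag{D}$$

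These are Propositions 2, 5, 4 and 3 of [EG], which together form its main result. The separate discussion of the homological index in [EG] is not treated here.

### Previous proofs

The only complete proof of Theorem 1 that I know is the original one. Recent papers quote the formulas from there [Za, FS]. In [EG], formula (A) is proved first. Formula (C) and its inverse (B) then need a second, independent argument, with four ingredients:

1. a second normal form for 1-forms, and a product formula for its radial index;
2. the description of the Euler obstruction as a count of zeros on the regular part;
3. the singular Poincaré–Hopf theorem and the formula for the radial index of $d\ell$ in terms of its Milnor fibre, both proved in [EG′] by stratified Morse theory;
4. formula (D), proved by cutting the hyperplane section into $2^m-1$ pieces, splitting each as a product, and using inclusion–exclusion and a torus action.

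The coefficients in (B) are equivalent to the local Euler obstructions of $M^t$. These were computed by Gaffney–Grulha–Ruas [GGR] using complex links, by Zhang [Zh] using Chern classes, and by Lőrincz–Raicu [LR] using $\mathcal D$-modules. They also follow from the irreducibility of characteristic cycles proved by Bressler–Finkelberg–Lunts [BFL]; see [LR]. These results supply the coefficients, but one still needs an index theorem to reach (B) and (C).

### What is new

We replace the whole second argument by a direct proof of the following identity.

**Theorem 2.** $\mathrm{PHN}(X)=\mathrm{PH}^2(X)$.

Formula (B) is then the case $k=2$ of (A). Formula (D) is no longer needed as an input, and we prove it separately in a few lines.

For (A) we keep the normal form and local computation of [EG], but work on the manifold $Z_k$. There the classical Poincaré–Hopf theorem replaces the singular one, and no stratified isotopy is needed. No proposition of [EG] is assumed.

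The idea that a small resolution, here $Y_2$, can compute invariants of the Nash transform is known. Jones [J] proved this for Chern–Mather classes when the characteristic cycle of intersection cohomology is irreducible. Zhang [Zh] obtained it for generic determinantal varieties after computing their Euler obstructions. Testing covectors against the differential of a resolution is a standard microlocal device; compare [BFL]. Theorem 2 is the counterpart for 1-forms, and it could be recovered afterwards by comparing (A) with (B). The contribution here is to prove it first, by elementary means, and to deduce the index formulas from it.

## 2. Standard facts

**Indices.** The index, or obstruction number, of a section with no zeros on the boundary depends only on a neighbourhood of its zero set. It is additive over disjoint compact pieces of that set, and multiplicative for products. It is constant in smooth families of compact manifolds, provided no zero meets the boundary.

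On a complex $d$-manifold, the index of $\operatorname{Re}\omega$ is $(-1)^d$ times that of $\omega$. The Poincaré–Hopf theorem says that a real 1-form on a compact manifold $Z$, positive on an outward vector field along $\partial Z$, has index $\chi(Z)$ [Mi, §6].

**Euler characteristics.** Let $Z\to T$ be an analytic map of compact semianalytic sets, or a morphism of complex algebraic varieties. Let $\emptyset=T_0\subset\dots\subset T_t=T$ be closed subsets of the same kind. If all fibres over $T_i\setminus T_{i-1}$ have Euler characteristic $g_i$, then
$$\chi(Z)=\sum_i\big(\chi(T_i)-\chi(T_{i-1})\big)\,g_i. \tag{1}$$
See [vdD, Ch. 4] and [Fu, §4.5].

**Product charts.** Let a holomorphic matrix $\Phi$ have rank $i-1<t$ at $x_0$, and be transversal there to the rank stratum. Put $m'=m-i+1$ and $n'=n-i+1$.

Holomorphic row and column operations near $x_0$ bring $\Phi$ to the form $\operatorname{diag}(I_{i-1},A(x))$, with $A(x)\in M_{m',n'}$. Transversality says that $A$ is a submersion. So there are coordinates
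$$(u,A)\in\mathbb C^{d_i}\times M_{m',n'}$$
centred at $x_0$, in which the strata are given by the rank of $A$. Every $V\supset\operatorname{im}\Phi$ has the form $\mathbb C^{i-1}\oplus V'$ with $V'\supset\operatorname{im}A$, and $\ker\Phi=0\oplus\ker A$. Hence the pullback of the resolution $Y_k$ is locally
$$\mathbb C^{d_i}\times Y_k'\longrightarrow\mathbb C^{d_i}\times M^{t-i+1}_{m',n'}, \tag{2}$$
where $Y'_k$ is the corresponding resolution of $M^{t-i+1}_{m',n'}$.

If a 1-form is not singular at $x_0$, its $du$-component is nonzero near $x_0$. Therefore the singular set of a form is closed, and its lifts can vanish only over singular points.

## 3. Proof of Theorem 2

**Lemma 3.** *Let $C$ be an $n\times m$ matrix of rank $m$, and let $V\subset\mathbb C^m$ be a nonzero subspace. Then $A\mapsto\operatorname{tr}(CA)$ is a nonzero linear form on $\operatorname{Hom}(\mathbb C^n,V)$.*

*Proof.* Take $0\ne v\in V$. Then $Cv\ne0$, so $\operatorname{tr}(Cvw^{\mathsf T})=w^{\mathsf T}Cv\neq0$ for some $w\in\mathbb C^n$. ∎

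We move all zeros of both lifts of $\omega$ into $\widetilde X^\circ$, where the two lifts coincide. Neither index changes under a small perturbation of $\omega$, so we may assume that $\omega$ is smooth.

Consider $\Pi:Z_2\to\mathbb C^N$. Call a pair $(x,\xi)\in\widetilde X_{t-1}\times(\mathbb C^N)^*$ *bad* if $\xi$ vanishes on $\operatorname{im}d\Pi_z$ for some $z\in\Pi^{-1}(x)$.

Take a product chart along a stratum with $i<t$. Write $x=(u,0)$, $z=(u,0,V')$ and $\xi=\beta\,du+\operatorname{tr}(C\,dA)$. By (2), the image of $d\Pi_z$ contains
$$\mathbb C^{d_i}\times\operatorname{Hom}(\mathbb C^{n'},V'),\qquad\text{where }\dim V'=t-i>0 .$$
So a bad pair has $\beta=0$ and, by Lemma 3, $\operatorname{rk}C<m'$. Since $m'\le n'$, this is a proper algebraic condition on $C$. Hence the bad pairs lie in countably many complex manifolds of dimension less than $d_i+m'n'=N$.

Their image under the smooth map $(x,\xi)\mapsto\omega(x)-\xi\in(\mathbb C^N)^*$ therefore has measure zero. Choose a small constant covector $c$ outside this image, and put $\omega'=\omega-c$. Then no pair $(x,\omega'(x))$ is bad. In other words, $\Pi^*\omega'$ has no zeros over $\widetilde X_{t-1}$.

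The Nash lift of $\omega'$ has no zeros there either. Indeed, let $x\in\widetilde X_{t-1}$ and $T=\lim T_{x_\nu}\widetilde X^\circ$, with $x_\nu\to x$. Since $\Pi$ is proper, a subsequence of the points $\Pi^{-1}(x_\nu)$ converges to some $z$ over $x$. By continuity, $\operatorname{im}d\Pi_z\subset T$. Thus $\omega'(x)|_T\ne0$.

Both lifts of $\omega'$ now have all their zeros over $\widetilde X^\circ$. There both are the section $\omega'|_{\widetilde X^\circ}$ of $T^*\widetilde X^\circ$. So their indices are equal. ∎

## 4. Proof of (A)

### The radial index

Let $B'\subset B$ be the concentric ball of half the radius, and let $R=B\setminus\operatorname{int}B'$. Choose a real 1-form $\eta$ with these two properties:

* $\eta=\operatorname{Re}\omega$ near $\partial B$, and $\eta=d\rho$ near $B'$.
* $\eta$ has finitely many singular points on $X\cap R$. In a product chart at each of them, $\eta=\alpha+d|A|^2$, where $\alpha$ is a 1-form in the variables $u$ with an isolated zero at $u=0$.

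Let $\nu_i$ be the sum of the indices of the forms $\alpha$ at the singular points in $X_i\setminus X_{i-1}$. The definition of the radial index [EG′, §1] reads
$$(-1)^{\dim X_j}\operatorname{rad}(X_j)=1+\nu_1+\dots+\nu_j. \tag{3}$$

For completeness, here is the usual construction of $\eta$, by M.-H. Schwartz's radial extension. Start with any form having the first property, and treat the strata in increasing order. A singular point already in normal form is isolated: the vector $(0,A)$ is tangent to the strata, and $\eta$ takes the value $2|A|^2$ on it. So the singular set in the next stratum is compact, and a perturbation near that set makes it finite. In a product chart at each resulting point, put $\alpha=\eta|_{A=0}$ and replace $\eta$ by
$$(1-\varphi)\,\eta+\varphi\,(\alpha+d|A|^2),$$
where $\varphi$ is a bump function of small support, equal to $1$ near the point. This does not change the restriction of $\eta$ to the current stratum, nor $\eta$ near the lower strata.

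### The computation

Write $Z=Z_k$. The index of $\Pi^*\eta$ on $Z$ is $(-1)^d\,\mathrm{PH}^k(X)$, because $\eta=\operatorname{Re}\omega$ near $\partial B$. We compute it separately over $B'$ and over $R$.

Put $F_s=F+s(\widetilde F-F)$ for $0\le s\le1$. Since $R$ is compact and $\widetilde F$ is close to $F$, each $F_s$ is transversal to the strata on $R$. For the same reason, neither $\omega$ nor $d\rho$ has singular points on $F_s^{-1}(M^t)\cap R$.

*Over $B'$.* Here $\eta=d\rho$. All zeros of $\Pi^*d\rho$ on $Z$ lie over the interior of $B'$. By the Poincaré–Hopf theorem and (1), they contribute
$$\chi(Z)=\sum_{i=1}^t\big(\chi(\widetilde X_i)-\chi(\widetilde X_{i-1})\big)\,g_i^k .$$

*Over $R$.* The pullbacks of $Y_k$ by the maps $F_s|_R$ form a smooth family of compact manifolds, and the lift of $\eta$ has no zeros on their boundaries. So we may compute with $F$ in place of $\widetilde F$.

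Over a product chart at a singular point in $X_i\setminus X_{i-1}$, the lift of $\eta$ is $\alpha+d|A|^2$ on $\mathbb C^{d_i}\times Y'_k$. Here $Y_k'$ is a vector bundle whose zero section $\{A=0\}$ has Euler characteristic $g_i^k$. By Poincaré–Hopf on its disc bundle, $d|A|^2$ has index $g_i^k$. The point therefore contributes $\operatorname{ind}(\alpha)\,g_i^k$, and the total over $R$ is $\sum_i\nu_i\,g_i^k$.

By (3),
$$\nu_i+\chi(\widetilde X_i)-\chi(\widetilde X_{i-1})=a_i-a_{i-1}.$$
Adding the two contributions gives (A). ∎

## 5. Proof of (B), (C) and (D)

Suppose that numbers $b_0=0,b_1,\dots,b_t$ and $p_1,\dots,p_t$ satisfy
$$p_j=\sum_{i=1}^j(b_i-b_{i-1})\binom{m-i+1}{j-i}\qquad(1\le j\le t). \tag{4}$$
Then
$$p_j=\sum_{i=1}^j\binom{m-i}{m-j}b_i,\qquad b_j=\sum_{i=1}^j(-1)^{j-i}\binom{m-i}{m-j}p_i. \tag{5}$$
The first identity is Pascal's rule. The second is its inverse, since the two triangular matrices describe the substitutions $z\mapsto z+1$ and $z\mapsto z-1$ in the basis $z^{m-1},\dots,z,1$.

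**Proof of (B) and (C).** Take $b_i=a_i$ and $p_j=(-1)^{\dim X_j}\mathrm{PHN}(X_j)$.

If $d_j>0$, then (4) is Theorem 2 combined with (A) for $k=2$, both applied to $X_j$. If $d_j\le0$, then $\widetilde X_i=\emptyset$ and $a_i=0$ for $i<j$, and both sides of (4) count the points of $\widetilde X_j$. So (5) holds.

Terms with $d_i<0$ vanish. For the other terms, the relation $d_{i+1}-d_i=m+n-2i+1$ gives
$$d-\dim X_i\equiv(m+n+1)(t-i)\pmod 2 .$$
Now put $j=t$ in (5) and multiply by $(-1)^d$. The two identities become (B) and (C). ∎

**Proof of (D).** A generic linear form is $\ell(A)=\operatorname{tr}(CA)$ with $\operatorname{rk}C=m$. Put $L^i=M^i\cap\ell^{-1}(1)$. Take $b_0=0$ and $b_i=\bar\chi(L^i)$ for $i\ge1$, and define $p_j$ by (4). Since $L^1=\emptyset$, we have $p_1=b_1=-1$.

Let $j\ge2$. By Lemma 3, the preimage of $L^j$ in the resolution $Y_2$ of $M^j$ is a bundle of affine spaces over $\operatorname{Gr}(j-1,m)$. Its Euler characteristic is therefore $\binom m{j-1}$, and (1) gives
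$$\binom m{j-1}=\sum_{i=2}^j(b_i-b_{i-1})\binom{m-i+1}{j-i}.$$
This says that $p_j=0$. The second identity in (5) now yields
$$b_t=(-1)^{t-1}\binom{m-1}{m-t}\,p_1=(-1)^t\binom{m-1}{t-1}.$$
This completes the proof of Theorem 1. ∎

**Remark.** Take $t\ge2$, $F=\widetilde F=\mathrm{id}$ and $\operatorname{Re}\omega=d\rho$. Then $(-1)^d\,\mathrm{PHN}(X)$ is by definition MacPherson's local Euler obstruction, and $Z_2$ is a disc bundle over $\operatorname{Gr}(t-1,m)$. So Theorem 2 and the classical Poincaré–Hopf theorem alone give the formula $\operatorname{Eu}_{M^t}(0)=\binom m{t-1}$ of [GGR, Zh, LR].
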